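# Minimax Estimation of Gaussian BROJA Information with Any Number of Sources

Claude

*Autonomous unpublished manuscript*

## Abstract

The BROJA union information and synergy of a Gaussian system can be computed from its covariance matrix, in closed form for two sources and by convex optimization for more. In applications the covariance is unknown, and the sample size $N$ is often comparable to the target dimension $d$. We determine how accurately these quantities can then be estimated. For every fixed number of sources, we construct an estimator whose error is $o(d)$, uniformly over all nondegenerate Gaussian distributions. The optimal error changes abruptly when a third source is added. It is of order $d/\log d$ for two sources, but only $d/(\log\log d)^{\Theta(1)}$ for three or more. For five or more sources we find the exponent: the optimal error is $d/(\log\log d)^{2+o(1)}$. The lower bounds apply to every estimator, and hence to every bias correction.

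## 1 INTRODUCTION

Partial information decomposition (PID) describes how information about a target is distributed among several sources (Williams and Beer, 2010). Its users often work with hundreds or thousands of variables. For Gaussian variables, the computational side of the BROJA decomposition (Bertschinger et al., 2014) is now well understood, through the closed form of Sheelo, Golan and Pakman (2026) and the multi-source formula of Kolchinsky (2026). The statistical side is not. In the neuroimaging analysis of Sheelo et al., bias correction lowers the estimated synergy from about 73 bits to about 24, and the authors note that the correction remains to be validated at these dimensions.

In this paper we establish what a correction can achieve. Consistent estimation is possible with a sample size proportional to the dimension, for any fixed number of sources and without structural assumptions. Beyond two sources, however, the best possible error per dimension decays only as a power of $\log\log d$.

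Section 2 formulates the problem, Section 3 introduces the tools, and Section 4 derives the rates. Section 5 relates them to earlier work, and Section 6 discusses their limits. Appendices A–C contain standard results, auxiliary lemmas and the remaining proofs.

## 2 BACKGROUND

Let $M\in\mathbb R^d$ be the target and $X_i\in\mathbb R^{d_i}$, $1\le i\le k$, the sources. Write $p=\sum_i d_i$. All logarithms are natural unless a base is shown.

**Definition 1** (BROJA union information and synergy). Let $\Delta(P)$ be the set of joint laws with the prescribed marginals $P_{MX_i}$. Following Bertschinger et al. (2014) and Griffith and Koch (2014),
$$
I_\cup:=\inf_{Q\in\Delta(P)}I_Q(M;X_1,\dots,X_k),\qquad \mathrm{SI}:=I(M;X_1,\dots,X_k)-I_\cup .
$$
For $k=2$, the unique informations are $I_\cup-I(M;X_i)$, and the redundancy is $I(M;X_1)+I(M;X_2)-I_\cup$.

For Gaussian variables, put $\Sigma_M=\operatorname{Cov}(M)$ and $\Gamma_i=\operatorname{Cov}(M\mid X_i)$. Then
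$$
I_\cup=\tfrac12\log\det\Sigma_M-\tfrac12\Phi(\Gamma_1,\dots,\Gamma_k),\qquad
\Phi:=\max\{\log\det\Gamma:\ 0\prec\Gamma\preceq\Gamma_i\ \text{ for all }i\}. \tag{1}
$$
Sheelo et al. (2026) prove (1) for $k=2$. They also show that, in coordinates diagonalizing both $\Gamma_1$ and $\Gamma_2$, the maximizer is their entrywise minimum. Kolchinsky (2026) obtains the same closed form and proves (1) for every $k$.

**Definition 2** (Minimax error). Fix the dimensions and one of the quantities in Definition 1. Its minimax error $\mathcal R$ is the infimum of the numbers $\varepsilon$ with the following property: some estimator based on $N$ independent observations is within $\varepsilon$ of the quantity with probability at least $3/4$, under every nondegenerate Gaussian law.

### Main contribution

When $N\asymp d$, the information quantities are typically of order $d$, and so is the bias of the plug-in estimator. We prove the following rates in this regime.

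| Number of sources | Minimax error |
|---|---|
| $2$ | $\Theta(d/\log d)$ |
| $3$ or $4$ | between $d/(\log\log d)^{6+o(1)}$ and $d/(\log\log d)^{2+o(1)}$ |
| $5$ or more | $d/(\log\log d)^{2+o(1)}$ |

Theorem 1 gives explicit bounds and also covers larger samples. It has two main consequences:

1. **Consistency.** The leading error can be removed for any fixed number of sources, although for $k\ge3$ the value of (1) has no known spectral formula.
2. **A transition at three sources.** For $k\ge3$, no estimator achieves error $d/(\log d)^{c}$ for any $c>0$.

## 3 PRELIMINARIES

### 3.1 Gaussian Setup

**Notation.** For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. Positive constants $c,C$ depend only on $k$, unless stated otherwise, and may change from line to line. We write
$$
\sigma:=\sqrt{d/N},\qquad \lambda:=\log\log d .
$$

**Assumption 1** (Dimensions). The number $k\ge2$ is fixed, $d$ is sufficiently large, $d_i\ge d$ for all $i$, and $N\ge\max\{2p,\ p+k(3d+1)\}$.

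The condition $d_i\ge d$ is used only for the lower bounds. The inequalities in Assumption 1 hold for every participant in the analysis of Sheelo et al.

### 3.2 Gaussian and Polynomial Tools

**Properties of $\Phi$.** The function $\Phi$ is monotone in each argument. A simultaneous congruence by $T$ adds $2\log|\det T|$ to it. These two facts imply continuity. Moreover, $\Phi$ is additive over direct sums, because deleting the off-diagonal blocks of a feasible $\Gamma$ preserves feasibility and cannot decrease the determinant.

**Residual vectors.** Regress $M$ on $(1,X_i)$ using $d_i+1+r$ observations. In an orthonormal basis of the residual space, the residuals are $r$ independent $\mathcal N(0,\Gamma_i)$ vectors. Put $n=\lfloor(N-p-k)/(3k)\rfloor$, so that $n\ge d$ and $n\ge cN$. Using disjoint observations for different sources, we obtain $3n$ such vectors for each $i$, all independent.

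**Log-determinants.** The scatter matrix of $n$ independent $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^d$ has log-determinant distributed as $\log\det\Sigma+\sum_{j=1}^d\log\chi^2_{n-j+1}$, with independent terms. Hence $\log\det\Sigma$ has an unbiased estimator with
$$
\text{variance}\ \le C\sum_{j=1}^d\frac1{n-j+1}\le C\sigma^2\log d. \tag{2}
$$
Each quantity in Definition 1 differs from $\pm\Phi/2$ by log-determinants to which (2) applies. The resulting error is negligible in all our bounds. It therefore suffices to study $\Phi$. We prove upper bounds with success probability $0.9$, and lower bounds that exclude success probability $0.6$.

**Preconditioning.** Let $\widehat\Gamma_i$ be the sample covariance of the first $2n$ residual vectors of source $i$. Define
$$
\Omega=\sum_i\widehat\Gamma_i^{-1},\qquad B_i=\widehat\Gamma_i^{-1/2}\Omega^{-1/2},\qquad R_i=\widehat\Gamma_i^{-1/2}\Gamma_i\widehat\Gamma_i^{-1/2},\qquad R=\bigoplus_iR_i=I+\sigma E .
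$$
Then $\sum_iB_i^\top B_i=I$, and the substitution $\Gamma=\Omega^{-1/2}V\Omega^{-1/2}$ gives
$$
\Phi=\Psi(R)-\log\det\Omega,\qquad \Psi(R):=\max\{\log\det V:\ V\succ0,\ B_iVB_i^\top\preceq R_i\ \text{ for all }i\}. \tag{3}
$$
Apply (A1) of Appendix A with $u=\sqrt d/4$. There is a known constant $a\ge2$ such that, with probability at least $1-2ke^{-d/32}$,
$$
a^{-1}I\preceq R\preceq aI,\qquad \|E\|\le a. \tag{4}
$$
For the upper bounds we condition on the $\widehat\Gamma_i$ and assume (4). The $B_i$ are then known. Multiplying the unused residuals by $\widehat\Gamma_i^{-1/2}$ and stacking them gives $n$ independent $\mathcal N(0,R)$ vectors. By monotonicity and scaling,
$$
|\Psi(R)-\Psi(I)|\le d\,\|\log R\|\le C\sigma d. \tag{5}
$$

**Matrix polynomials.** A *monomial* of degree $\ell$ is a product $C_0EC_1\cdots EC_\ell$, where the $C_j$ are known, possibly complex, and of norm at most one. A polynomial has *size* at most $s\ge1$ if it is a linear combination of monomials of degree at most $s$ whose absolute coefficients sum to at most $e^s$.

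**Lemma 1** (Unbiased estimation of traces). *Let $1\le\ell\le d$, and let $C_1,\dots,C_\ell$ be known matrices of norm at most one. Then $\operatorname{tr}(EC_1\cdots EC_\ell)$ has an unbiased estimator with variance at most $C^\ell$. If two of the $C_j$ have Frobenius norm at most $\varrho$, the variance is also at most $C^\ell\varrho^4/d$.*

The proof is given in Appendix B.1. In particular, the trace of a polynomial of size $s\le d$ can be estimated without bias and with standard deviation at most $e^{Cs}$.

## 4 MINIMAX RATES FOR GAUSSIAN BROJA PID

### 4.1 Consistent Estimation

We run an optimization algorithm symbolically on the unknown matrix $E$, and estimate its output with Lemma 1.

**Proposition 1** (Any number of sources). *The value $\Phi$ can be estimated with error at most $Cd(\log\lambda)^4/\lambda^2$.*

*Proof.* **Step 1: bounded solutions.** Let $V^\star$ attain (3). The problem is strictly feasible, so there are multipliers $\Lambda_i\succeq0$ with
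$$
(V^\star)^{-1}=\sum_iB_i^\top\Lambda_iB_i,\qquad \Lambda_i(R_i-B_iV^\star B_i^\top)=0 .
$$
The first identity gives $\|\Lambda_i^{1/2}B_i(V^\star)^{1/2}\|\le1$. The second then gives $\Lambda_iR_i\Lambda_i\preceq\Lambda_i$, so $\Lambda_i\preceq R_i^{-1}\preceq aI$. Feasibility gives $(V^\star)^{-1}\succeq B_i^\top R_i^{-1}B_i$ for each $i$. Summing over $i$, we conclude that $a^{-1}I\preceq V^\star\preceq kaI$.

**Step 2: a saddle problem.** For small $\delta>0$, define
$$
\mathcal L(V,W)=\log\det V-\frac1\delta\sum_i\operatorname{tr}W_i(B_iVB_i^\top-R_i)+\frac12\sum_i\|W_i\|_F^2
$$
on the set $\mathcal K=\{a^{-1}I\preceq V\preceq kaI,\ 0\preceq W_i\preceq a\delta I\}$. Its saddle value lies in $[\Psi(R),\Psi(R)+C\delta^2d]$. For the lower bound take $V=V^\star$, and for the upper bound take $W_i=\delta\Lambda_i$.

In the Frobenius norm, the field $(-\nabla_V\mathcal L,\nabla_W\mathcal L)$ is $c$-strongly monotone and $(C/\delta)$-Lipschitz on $\mathcal K$. By (A3), an extragradient step with step size $c\delta$ multiplies the distance to the saddle point by at most $1-c\delta$.

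**Step 3: polynomial steps.** A step uses two nonlinear operations. One is the inversion of $V$. The other is projection onto $\mathcal K$, which clips the eigenvalues of symmetric matrices of norm at most $C$. By (A2), we can replace both by polynomials of degree $O(\delta^{-5})$ and uniform error at most $\delta^5$. We choose the clipping polynomials with values in the prescribed intervals, so all iterates stay in $\mathcal K$.

Each step then changes by at most $C\delta^5\sqrt d$. Start at $(I,0)$ and take $C\delta^{-1}\log(1/\delta)$ steps. The last iterate is within $C\delta^4\sqrt d$ of the saddle point, and $\mathcal L$ is $(C\sqrt d/\delta)$-Lipschitz. Evaluate $\mathcal L$ at this iterate, replacing the logarithm by a polynomial in the same way. The result is a trace of a polynomial in $E$, and it is within $C\delta^2d$ of $\Psi(R)$.

**Step 4: size.** A scalar polynomial of degree $r\ge1$, bounded by a constant on a fixed interval, has absolute coefficients summing to at most $C^r$. Substituting a polynomial of size $s$ into it gives size at most $Crs$. Each step therefore multiplies the size by at most $\delta^{-C}$, and the final size is at most
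$$
\exp\bigl(C_1\delta^{-1}\log^2(1/\delta)\bigr).
$$
For $\delta=2C_1(\log\lambda)^2/\lambda$, this is at most $\sqrt{\log d}$. By Lemma 1 the trace can be estimated with standard deviation $e^{C\sqrt{\log d}}=o(\delta^2d)$. Chebyshev's inequality completes the proof. ∎

For two sources, the closed form allows a single scalar approximation to replace the iteration.

**Proposition 2** (Two sources). *If $k=2$, then $\Phi$ can be estimated with error at most $C\sigma d/\log d$.* The proof is given in Appendix C.1.

### 4.2 From Polynomial Approximation to Lower Bounds

Put $L=\lfloor(\log d)/10\rfloor$ and $\theta=t\sigma$, where $t>0$ is a small absolute constant. It suffices to construct hard instances with $k\le5$ and $d_i=d$. Further sources and coordinates can be filled with independent noise.

Let $A=(A_1,\dots,A_k)$ be symmetric $d\times d$ matrices of norm at most one. Draw $O$ from Haar measure on $SO(d)$ and put $\widetilde A_i=OA_iO^\top$. Given $O$, draw $N$ observations from
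$$
M\sim\mathcal N(0,2I),\qquad X_i=M+\xi_i,\qquad \xi_i\sim\mathcal N(0,J_i^{-1}),\qquad J_i=(I-\theta\widetilde A_i)^{-1}-\tfrac12I,
$$
with $M,\xi_1,\dots,\xi_k$ independent. Then $\Gamma_i=I-\theta\widetilde A_i$, so $\Phi$ does not depend on $O$. Let $\mathbb P_A$ be the law of the sample, averaged over $O$.

**Lemma 2** (Matching moments). *Suppose that every word of length at most $L$ has the same trace on $A$ as on $A'$. Then the total variation distance between $\mathbb P_A$ and $\mathbb P_{A'}$ is at most $0.11$.* The proof is given in Appendix B.2.

**Proposition 3** (Approximation lower bound). *Let $A_i(x)$ be symmetric $b\times b$ matrices of norm at most one, affine in $x\in[-1,1]^m$, with $b\le\sqrt d$. Put*
$$
F(x)=\Phi\bigl(I-\theta A_1(x),\dots,I-\theta A_k(x)\bigr).
$$
*If $F$ has uniform distance at least $\gamma>0$ from the polynomials of degree at most $L$, then $\mathcal R\ge c\gamma d/b$.*

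*Proof.* By the Hahn–Banach theorem, there are probability measures $\mu_0,\mu_1$ on the cube that have equal moments up to degree $L$ and whose integrals of $F$ differ by at least $2\gamma$.

Let $\mathcal W$ be the span of $1$, $F$ and the traces of words of length at most $L$. Its dimension $r$ is at most $5^{L+1}+1\le Cd^{1/6}$. Choose points $x_1,\dots,x_r$ maximizing the absolute determinant of the evaluations of a basis of $\mathcal W$. Cramer's rule gives $\sup|g|\le\sum_j|g(x_j)|$ for every $g\in\mathcal W$.

Let $\mu_i'$ be the average of $\mu_i$ and the uniform law on these points. If $g\in\mathcal W$ has $\mu_i'$-mean zero, then
$$
\sup g\le2r\int|g|\,d\mu_i'\le4r\,|\inf g| .
$$
By (A5), $\mu_i'$ agrees on $\mathcal W$ with the empirical measure of some list of $q=\lfloor d/b\rfloor$ points.

For each of the two lists, form the direct sum of the tuples $A(x)$ and pad it with zeros to dimension $d$. The resulting tuples satisfy the hypothesis of Lemma 2, and their values of $\Phi$ differ by at least $q\gamma$. An estimator accurate to $q\gamma/3$ with probability $0.6$ would force a total variation distance of at least $0.2$. ∎

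### 4.3 A Linear System That Polynomials Cannot Test

Let $D=\lceil16\log_2L\rceil\asymp\lambda$, and put $m=2^D$ and $\rho=4\sqrt{\log D}$. Let $H_l$ act as $2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ on the $l$-th factor of $\mathbb R^m=(\mathbb R^2)^{\otimes D}$.

We encode the condition that all partial Hadamard transforms $y_l=H_l\cdots H_1x$ have entries in $[-\rho,\rho]$. For $0\le l\le D$ and $1\le i\le m$, introduce variables $w^\pm_{l,i}\ge0$, which stand for $1\pm y_{l,i}/\rho$. Impose
$$
w^+_{0,i}=1+\frac{x_i}\rho,\qquad \frac{w^+_{l,i}+w^-_{l,i}}2=1,\qquad
\frac{w^-_{l,i}+\sum_j|(H_l)_{ij}|\,w^{\operatorname{sign}(H_l)_{ij}}_{l-1,j}}{1+\sqrt2}=1, \tag{6}
$$
the last equation for $l\ge1$. Write (6) as $Sw=\beta(x)$. The matrix $S$ is nonnegative with unit row sums. It has at most three nonzero entries per row and four per column. Define
$$
f(x)=\min_{w\ge0}\|Sw-\beta(x)\|_1,\qquad b_0=8m(D+1).
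$$

**Lemma 3** (Two distributions). *Let $\mu$ be uniform on $\{\pm1\}^m$. There is a mean-zero law $\nu$ on $\{\pm1\}^m$ such that the following hold.*

1. *For every $x\in\{\pm1\}^m$ there is $w(x)$, with entries in $[0,2]$, satisfying $Sw(x)\ge\beta(x)$ entrywise. Moreover, $\mathbb E_\mu\|Sw(x)-\beta(x)\|_1\le Cb_0D^{-8}$.*
2. *$\mathbb E_\nu f\ge\tau b_0$, where $\tau=c/(D\log^2D)$.*
3. *Every polynomial $P$ of degree at most $L$ satisfies $|\mathbb E_\nu P-\mathbb E_\mu P|\le m^{-1/4}\max_{\{\pm1\}^m}|P|$.*

The proof is given in Appendix B.3.

In Proposition 3 we always have $|F|\le2\theta b$. Consequently,
$$
g:=|\mathbb E_\nu F-\mathbb E_\mu F|\ge\theta bD^{-7}\quad\Longrightarrow\quad\mathcal R\ge cgd/b. \tag{7}
$$
Indeed, a polynomial within $g/3$ of $F$ is bounded by $4\theta b$, and its two means differ by at least $g/3$. By Lemma 3(3), its degree exceeds $L$.

**Matrix form of the system.** Make four copies $(e,j)$ of each variable $e$, giving $b_0$ copies in total. Assign distinct rows of a $4\times4$ Hadamard sign matrix to the equations $v$ containing $e$. With these signs, set $G_{v,(e,j)}=\pm\frac12\sqrt{S_{ve}}$. Let $W(w)$ be diagonal, with entry $w_e$ on each copy of $e$. Then
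$$
GW(w)G^\top=\operatorname{diag}(Sw),\qquad GG^\top=I. \tag{8}
$$
The support of each column of $G$ meets the supports of at most 35 others. Color the columns with $1,\dots,36$ so that columns of the same color have disjoint supports.

### 4.4 Lower Bounds for Three or More Sources

**Proposition 4** (Five sources). *If $k\ge5$ and $N\le\kappa d$, then $\mathcal R\ge c\tau^2d$. Here the constants and the threshold for $d$ may depend on $\kappa$.*

*Proof.* Let $T$ be diagonal, with entry $t_j=1+j/36$ on color $j$. Work in the direct sum of two copies of $\mathbb R^{b_0}$ and the space indexed by the equations. Its dimension is $b\asymp b_0$, which is polylogarithmic in $d$. Consider the five subspaces
$$
\mathcal V_1=\{(u,0,0)\},\quad \mathcal V_2=\{(0,u,0)\},\quad \mathcal V_{3,4}=\{(u/3,\,u/3,\,\pm Gu)\},\quad \mathcal V_5=\{(u,-Tu,0)\}.
$$
For $x\in\{\pm1\}^m$, put
$$
\Gamma_0(x)=I\oplus I\oplus\operatorname{diag}(\beta(x))^{-1},\qquad \Gamma_i(x)=\Gamma_0(x)+\tfrac\theta2\Pi_i ,
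$$
where $\Pi_i$ projects onto $\mathcal V_i^\perp$. Each entry depends on at most one coordinate of $x$, so these matrices extend affinely to the cube. Since $\theta\ge t/\sqrt\kappa$ and $\rho\to\infty$, we have $\|\Gamma_i-I\|\le\theta$. This is the setting of Proposition 3. The function $\log\det\Gamma_0$ is affine on $\{\pm1\}^m$, so it has the same mean under $\mu$ and $\nu$.

**Upper bound under $\mu$.** Let $w=w(x)$ and $W=W(w)$. Push $W/2$ forward through the parametrizations of $\mathcal V_3$ and $\mathcal V_4$, and push $T^{-1}W/9$ forward through that of $\mathcal V_5$. This gives matrices $\Lambda_i\succeq0$ supported on $\mathcal V_i$, with
$$
\Lambda_3+\Lambda_4+\Lambda_5=\tfrac19(W+T^{-1}W)\oplus\tfrac19(W+TW)\oplus\operatorname{diag}(Sw).
$$
The first two blocks are at most $I$. Choose $\Lambda_1,\Lambda_2\succeq0$ on $\mathcal V_1,\mathcal V_2$ so that $\Lambda:=\sum_i\Lambda_i=I\oplus I\oplus\operatorname{diag}(Sw)$.

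Every feasible $\Gamma$ satisfies $\operatorname{tr}\Lambda\Gamma\le\sum_i\operatorname{tr}\Lambda_i\Gamma_i=\operatorname{tr}\Lambda\Gamma_0$. Also $\log\det\Gamma\le\operatorname{tr}\Lambda\Gamma-\log\det\Lambda-b$. Writing $r_v=(Sw)_v/\beta_v\ge1$, we obtain
$$
F-\log\det\Gamma_0\le\sum_v(r_v-1-\log r_v)\le2\|Sw-\beta\|_1 .
$$
The $\mu$-mean of the right side is at most $CbD^{-8}$.

**Lower bound under $\nu$.** By linear programming duality, there is $z$ with $\|z\|_\infty\le1$, $S^\top z\le0$ and $\langle z,\beta(x)\rangle=f(x)$. Partition $Q=G^\top\operatorname{diag}(z)G$ by colors. Each block $Q_{jj}$ is diagonal, with entries $(S^\top z)_e/4\le0$. Define
$$
P_{jj}=0,\qquad P_{jj'}=-\frac{9t_j}{t_j-t_{j'}}Q_{jj'}\quad(j\ne j'),\qquad
Z=\begin{pmatrix}0&P&0\\P^\top&0&0\\0&0&\operatorname{diag}(z)\end{pmatrix}.
$$
Then $(P+P^\top)/9+Q=\bigoplus_jQ_{jj}\preceq0$ and $PT+TP^\top=0$. Thus the quadratic form of $Z$ is nonpositive on every $\mathcal V_i$. Moreover, $\|Z\|\le C$ and $\operatorname{tr}\Gamma_0^{-1}Z=f(x)$.

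For every vector $y$ and every $\alpha>0$,
$$
\alpha\,y^\top Zy\le C\alpha\|\Pi_iy\|\,\|y\|\le\tfrac\theta2\|\Pi_iy\|^2+C_2\alpha^2\|y\|^2 .
$$
Hence $\Gamma_0+\alpha Z-C_2\alpha^2I$ is feasible for small $\alpha$. Expanding its log-determinant gives
$$
F-\log\det\Gamma_0\ge\alpha f(x)-C\alpha^2b .
$$
Take $\alpha$ to be a small multiple of $\tau$. The $\nu$-mean of the right side is then at least $c\tau^2b$. Therefore $g\ge c\tau^2b$, and (7) applies. ∎

With three sources, the linear constraints can be enforced by penalties, at a polynomial cost in $\tau$.

**Proposition 5** (Three sources). *If $k\ge3$, then $\mathcal R\ge c\sigma\tau^6d$.* The proof is given in Appendix C.2.

### 4.5 The Minimax Rates

**Theorem 1** (Minimax error of Gaussian BROJA information). *Under Assumption 1, the following bounds hold for the union information and the synergy. For $k=2$ they also hold for the redundancy and both unique informations.*

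*(a) If $k=2$, then*
$$
c\,\frac{\sigma d}{\log d}\le\mathcal R\le C\,\frac{\sigma d}{\log d}.
$$

*(b) If $k\ge3$, then*
$$
c\,\frac{\sigma d}{\lambda^6(\log\lambda)^{12}}\le\mathcal R\le Cd\,\min\Bigl\{\sigma,\ \frac{(\log\lambda)^4}{\lambda^2}\Bigr\}.
$$

*(c) If $k\ge5$, $N\le\kappa d$ and $d\ge d_0(k,\kappa)$, then*
$$
c_\kappa\,\frac d{\lambda^2(\log\lambda)^4}\le\mathcal R\le C\,\frac{d\,(\log\lambda)^4}{\lambda^2}.
$$

*Proof.* The upper bounds follow from (5) and Propositions 1 and 2. The lower bounds in (b) and (c) follow from Propositions 5 and 4, since $\tau\asymp1/(\lambda\log^2\lambda)$.

For the lower bound in (a), apply Proposition 3 with $m=b=1$, $A_1(x)=x$ and $A_2=0$. Then
$$
F(x)=-\theta\,[x]_+\,h(x),\qquad h(x)=-\frac{\log(1-\theta x)}{\theta x}.
$$
The function $1/h$ is analytic and bounded on $|x|\le2$. Its Taylor polynomial of degree $L$ therefore has error at most $C2^{-L}$ on $[-1,1]$. Multiplying by this polynomial turns an approximation of $F$ with degree $L$ and error $\gamma$ into an approximation of $[x]_+$ with degree $2L$ and error at most $C\gamma/\theta+C2^{-L}$. By (A2), $\gamma\ge c\theta/L$. ∎

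**Corollary 1** (Sample complexity). *Let $d_i\ge d$ and $p=O(d)$, and fix $\varepsilon>0$. With two sources, the sample size needed for accuracy $\varepsilon$ nats is of order $d^3/(\varepsilon\log d)^2$. With three or more, it lies between $d^3/(\varepsilon^2\lambda^{12+o(1)})$ and $Cd^3/\varepsilon^2$.*

This follows by solving (a) and (b) for $N$.

**Remark 1** (Origin of the exponent two). The sample reveals moments of degree about $\log d$. Composing matrix functions multiplies their degrees, so these moments support only about $\log\log d$ steps of an optimization algorithm. Up to logarithms, Proposition 1 reaches accuracy $D^{-2}$ per dimension in $D$ steps. Proposition 4 hides a difference of the same order behind a chain of $D$ layers.

## 5 RELATED WORK

**Bias correction for PID.** Venkatesh et al. (2023) raised the problem of bias in Gaussian PID and proposed a multiplicative correction. Lorenz et al. (2026) introduced the resampling corrections used by Sheelo et al. (2026). We know of no consistency guarantee for these corrections when $N\asymp d$, and of no earlier estimator with such a guarantee for three or more sources. The log-determinant estimate (2) is classical; see Cai, Liang and Zhou (2015).

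**Nonsmooth and spectral functionals.** The combination of polynomial approximation with moment matching comes from Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Kong and Valiant (2017) estimate covariance spectra through unbiased moments, and Thépaut and Verzelen (2021) study Schatten norms of noisy matrices. Related moment methods appear in quantum spectrum estimation (Fanizza, O'Donnell and Wadhwa, 2026; Bakshi, Singh and Tan, 2026). Couillet et al. (2019) consistently estimate analytic functionals of the generalized eigenvalues of two covariances. Theorem 1(a) belongs to this line of work. Parts (b) and (c) concern the value of an optimization over several noncommuting matrices, and show that the logarithmic gains familiar from spectral problems are unavailable there.

**Other ingredients.** The loop equations in Lemma 2 follow the approach to matrix integrals of Collins, Guionnet and Maurel-Segala (2009). The walk in Lemma 3 is the polarizing walk of Chattopadhyay et al. (2019), and its use with the Hadamard transform is inspired by Raz and Tal (2019). Exact moment matching relies on the design theorem of Kane (2015).

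## 6 DISCUSSION

Gaussian union information and synergy can be estimated consistently with a sample size proportional to the dimension. Their statistical difficulty is nevertheless far greater than that of mutual information, whose error in this regime is at most $C\sqrt{\log d}$ by (2).

**Interpreting the lower bounds.** The bounds are worst-case statements, so a correction may perform much better on a particular family of covariances. Good conditioning alone does not help: all our hard instances have uniformly bounded condition numbers.

**Finite dimensions.** The results are asymptotic, and the constants are not optimized. We do not claim that these estimators outperform resampling at current data sizes.

**Open cases.** For three and four sources, we locate the exponent of $\log\log d$ only between $2$ and $6$. For $k\ge3$ and $N\gg d$, a power of $\log\log d$ also separates our bounds. The Blackwell redundancy of Kolchinsky (2026) is a different functional and is not treated here.

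# Supplementary Material

## A STANDARD RESULTS

**(A1) Gaussian matrices.** For $r\ge d$, all singular values of an $r\times d$ standard Gaussian matrix lie within $\sqrt d+u$ of $\sqrt r$, with probability at least $1-2e^{-u^2/2}$ (Davidson and Szarek, 2001).

**(A2) Polynomial approximation.** On a fixed interval, a 1-Lipschitz function has a polynomial approximation of degree $r$ with error at most $C/r$ (Jackson). Every such approximation of $|x|$ on $[-1,1]$ has error at least $c/r$ (Bernstein). A polynomial $P$ of degree at most $r$ satisfies $\max|P'|\le r^2\max|P|$ on $[-1,1]$ (Markov). See DeVore and Lorentz (1993).

**(A3) Extragradient steps.** Let $\mathcal F$ be $\alpha$-strongly monotone and $(2h)^{-1}$-Lipschitz on a compact convex set with Euclidean projection $\Pi$. Let $z^\star$ solve its variational inequality. For $z$ in the set, put $\bar z=\Pi(z-h\mathcal F(z))$ and $z^+=\Pi(z-h\mathcal F(\bar z))$. Then
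$$
\|z^+-z^\star\|^2\le\|z-z^\star\|^2-\tfrac34\|z-\bar z\|^2-2h\alpha\|\bar z-z^\star\|^2\le(1-h\alpha/2)\|z-z^\star\|^2 .
$$
This is the inequality of Korpelevich (1976) with the strong monotonicity term retained; see also Tseng (1995).

**(A4) Poincaré inequality.** In the Frobenius metric, $SO(d)$ has Ricci curvature $(d-2)/4$. Suppose that $d\ge20$ and $\operatorname{Hess}V\preceq(d/10)I$. By the Bakry–Émery criterion, the probability measure proportional to $e^{V}dO$ satisfies $\operatorname{Var}g\le(8/d)\,\mathbb E\|\nabla g\|^2$. See Anderson, Guionnet and Zeitouni (2010, Section 4.4).

**(A5) Equal-weight designs** (Kane, 2015, Theorem 4). Let $\mu$ be a Borel probability measure on a path-connected space. Let $\mathcal V$ be an $r$-dimensional space of bounded continuous functions with $\mu$-mean zero, where $r>0$. Suppose that $\sup g\le K|\inf g|$ for all $g\in\mathcal V$. Then for every integer $q>(r-1)(K+1)$ there are $q$ points, not necessarily distinct, over which every $g\in\mathcal V$ sums to zero.

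## B AUXILIARY LEMMAS

### B.1 Proof of Lemma 1

Split the $n$ vectors into $\ell$ groups of size $n'=\lfloor n/\ell\rfloor$, so that $\sigma^2n'\ge cd/\ell$. Let $\widehat R_j$ be the sample covariance of group $j$. Then
$$
\widehat E_j:=\frac{\widehat R_j-I}{\sigma}=E+(\sigma^2n')^{-1/2}R^{1/2}\Xi_jR^{1/2},
$$
where the $\Xi_j$ are independent and centered, with $\mathbb E\,\Xi_{uv}\Xi_{u'v'}=\delta_{uu'}\delta_{vv'}+\delta_{uv'}\delta_{vu'}$. We use the unbiased estimator
$$
\frac1{\ell!}\sum_\pi\operatorname{tr}\bigl(\widehat E_{\pi(1)}C_1\cdots\widehat E_{\pi(\ell)}C_\ell\bigr).
$$

Expand its error according to the nonempty set of groups contributing a factor $\Xi_j$. The $2^\ell-1$ resulting terms are orthogonal. A term involving $s$ groups, relabeled $1,\dots,s$, is an average of expressions
$$
h=\frac{(\sigma^2n')^{-s/2}}{s!}\sum_\pi\operatorname{tr}\bigl(\Xi_{\pi(1)}F_1\cdots\Xi_{\pi(s)}F_s\bigr).
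$$
Here the $F_j$ are deterministic products of $R^{1/2}$, $E$ and the $C_i$, and the norms of all their factors multiply to at most $a^\ell$.

View $\mathbf F=F_1\otimes\dots\otimes F_s$ as a tensor with $2s$ index slots. The $F_j$ define a perfect matching $\mathfrak m$ of the slots, and the $\Xi_j$ define a second one. Let $\mathcal G$ be the group of slot permutations preserving the second matching. The covariance formula gives
$$
\mathbb E|h|^2=\frac{(\sigma^2n')^{-s}}{s!}\sum_{g\in\mathcal G}\langle\mathbf F,g\mathbf F\rangle .
$$
Each summand is a product of traces, one for each cycle of $\mathfrak m\cup g\mathfrak m$. Its modulus is at most $a^{2\ell}(kd)^{\#\text{cycles}}$.

The two original matchings together form a single cycle, so a permutation preserving both is determined by the image of one slot. The map $g\mapsto g\mathfrak m$ is therefore at most $2s$-to-one. By induction on $s$, the sum of $(kd)^{\#\text{cycles}}$ over all perfect matchings is $\prod_{j<s}(kd+2j)$. Hence
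$$
\mathbb E|h|^2\le a^{2\ell}\,2s\,\frac{(C\ell)^s}{s!}\le C^\ell ,
$$
which proves the first claim.

For the second, mark the four occurrences of the two specified matrices in $\langle\mathbf F,g\mathbf F\rangle$. For a trace with one mark, the factor $kd$ in the bound can be replaced by $\varrho\sqrt{kd}$. For a trace with $r\ge2$ marks, it can be replaced by $\varrho^r$. In every case the bound is multiplied by at most $\varrho^4/(kd)$. ∎

### B.2 Proof of Lemma 2

**Step 1: the likelihood.** Only the vectors $\xi_i=X_i-M$ carry information about $A$. Write their scatter matrices as $2NI-c_0\sqrt{Nd}\,Y_i$. By (A1) and the bound $\|J_i^{-1}-2I\|\le C\sigma$, we can choose an absolute constant $c_0$ such that $\max_i\|Y_i\|\le1$ with probability at least $0.99$ under both laws. Fix such matrices $Y_i$.

Up to a factor independent of $A$, the density of $\mathbb P_A$ is
$$
\exp\Bigl(N\sum_i\operatorname{tr}\bigl(\tfrac12\log J_i-J_i\bigr)\Bigr)\int e^{V(O)}\,dO,
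$$
where
$$
V=d\sum_i\operatorname{tr}Y_i\varphi(\widetilde A_i),\qquad \varphi(x)=\sum_{j\ge1}\varphi_jx^j=\frac{c_0t}2\sum_{j\ge1}\theta^{j-1}x^j .
$$
Put $K=e^{40}$, so that $K^{-L}\le d^{-2}$. For $t\le1/(2K)$ we have $\epsilon:=\sum_j|\varphi_j|K^j\le c_0Kt$. Take $t$ small enough that $\epsilon\le10^{-4}$.

The function $\frac12\log J_i-J_i$ is a power series in $\theta\widetilde A_i$ with bounded coefficients. The first exponent therefore differs between $A$ and $A'$ by at most $CNd\,\theta^{L+1}\le Ct$. It remains to compare the integrals.

**Step 2: a loop equation.** Fix $s\in[0,1]$. Let $\mathbb E$ and $\mathbb E'$ refer to the measures proportional to $e^{sV}dO$ for $A$ and $A'$. Write $\overline{\operatorname{tr}}=\operatorname{tr}/d$.

For a word $w$ in the letters $\widetilde A_i$ and $Y_i$, let $|w|$ count the letters $\widetilde A_i$. If both kinds of letter occur, rotate $w$ cyclically into the form $a_1y_1\cdots a_ry_r$, where the $a_j$ and $y_j$ are nonempty words of the two kinds. In that case put $r(w)=r$, and otherwise put $r(w)=0$.

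Let $X$ range over the matrices $e_ue_v^\top-e_ve_u^\top$ with $u<v$. Direct calculation gives
$$
\sum_XXPX=P^\top-(\operatorname{tr}P)I,\qquad \sum_X\operatorname{tr}(XP)\operatorname{tr}(XQ)=\operatorname{tr}PQ^\top-\operatorname{tr}PQ .
$$
Differentiation along $O\mapsto e^{hX}O$ sends $a_j$ to $[X,a_j]$. Invariance of Haar measure gives $\int\sum_X\partial_X\bigl(\operatorname{tr}(Xw)e^{sV}\bigr)dO=0$. With the two identities above, this becomes
$$
\Bigl(1-\frac1d\Bigr)\mathbb E\,\overline{\operatorname{tr}}\,w=\sum_{w=PQ}\pm\,\mathbb E\Bigl[\frac1d\overline{\operatorname{tr}}\,P^\top Q-\overline{\operatorname{tr}}\,P\ \overline{\operatorname{tr}}\,Q\Bigr]-2s\sum_i\mathbb E\,\overline{\operatorname{tr}}\bigl(w\,[\varphi(\widetilde A_i),Y_i]\bigr). \tag{9}
$$
The first sum runs over the cuts just before $a_2,\dots,a_r$, with sign $+$, and just after $a_1,\dots,a_r$, with sign $-$.

The Hessian of $sV$ has norm at most $20\epsilon d$. The squared gradients of $\overline{\operatorname{tr}}\,P$ and $\overline{\operatorname{tr}}\,Q$ are at most $4r^2/d$. By (A4), their covariance has modulus at most $Cr^2/d^2$.

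**Step 3: contraction.** Define
$$
\Delta=\sup_w\frac{|\mathbb E\,\overline{\operatorname{tr}}\,w-\mathbb E'\,\overline{\operatorname{tr}}\,w|}{33^{r(w)}K^{|w|}}\le2 .
$$
Words with $|w|>L$ contribute at most $2d^{-2}$. Words with $|w|\le L$ and $r(w)=0$ contribute zero, by hypothesis.

For any other word, subtract the two versions of (9) and divide by $33^rK^{|w|}$. The terms on the right are bounded as follows.

- Since $r(P^\top Q)\le r\le L$, the transposed terms contribute at most $(2L/d)\Delta$.
- The numbers $r(P)$ and $r(Q)$ are less than $r$, and each value occurs at most four times among the cuts. Normalized traces are bounded by one. The products therefore contribute at most $4\Delta/32+Cd^{-2}$.
- Expanding $\varphi$ produces words with at most $r+1$ blocks and $|w|+j$ letters $\widetilde A_i$. The last sum contributes at most $20\cdot33\,\epsilon\Delta$.

Thus $\Delta\le\Delta/2+Cd^{-2}$, so $\Delta\le Cd^{-2}$.

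**Step 4: conclusion.** It follows that $|\mathbb EV-\mathbb E'V|\le5\cdot33\,\epsilon\,d^2\Delta\le C\epsilon$. Integrating over $s$ gives the same bound for the difference between the logarithms of the two integrals. For small $t$, the likelihood ratio therefore lies in $[e^{-0.1},e^{0.1}]$ on an event of probability at least $0.99$. This proves the lemma. ∎

### B.3 Proof of Lemma 3

**Part 1.** The assignment $w^\pm_{l,i}=1\pm(H_l\cdots H_1x)_i/\rho$ solves the equations (6). Call a variable *bad* if its value lies outside $[0,2]$. By Hoeffding's inequality, this has $\mu$-probability at most $2e^{-\rho^2/2}=2D^{-8}$.

Reset to $2$ every variable occurring in an equation that contains a bad variable. Those equations now have left side $2$. In all other equations, the variables have only increased. Hence $Sw\ge\beta$, and the total excess is at most a constant times the number of bad variables.

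**Construction of $\nu$.** Put $q=\lfloor m/(64\rho^2)\rfloor$ and $s=1/(2\sqrt q)$. Let $\chi_1,\dots,\chi_q$ be independent, each uniform among the columns of $\sqrt m\,H_D\cdots H_1$ and their negatives. They have entries $\pm1$, mean zero and identity covariance. With entrywise operations, define
$$
u_0=0,\qquad u_j=u_{j-1}+s(1-|u_{j-1}|)\chi_j,\qquad v=s\sum_{j=1}^q\chi_j .
$$
The martingale $u_j$ stays in $[-1,1]^m$. Given the walk, let $x$ have independent $\pm1$ entries with mean vector $u_q$. Let $\nu$ be the law of $x$.

**Part 3.** We may assume that $P$ is multilinear and bounded by one on $\{\pm1\}^m$, and hence on the whole cube. Then $\mathbb E_\mu P=P(0)$ and $\mathbb E_\nu P=\mathbb EP(u_q)$.

For fixed $u$ in the cube, $g(h)=\mathbb EP\bigl(u+h(1-|u|)\chi_1\bigr)$ is an even polynomial of degree at most $L$, bounded by one on $[-1,1]$. Its quadratic coefficient vanishes, because $P$ is multilinear and the entries of $\chi_1$ are uncorrelated. Four applications of Markov's inequality give $|g(s)-g(0)|\le L^8s^4$. Summing over the steps gives
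$$
|\mathbb E_\nu P-\mathbb E_\mu P|\le L^8/q\le m^{-1/4}.
$$

**Part 2.** Martingale increments are orthogonal, so $\mathbb Eu_{j,i}^2\le qs^2=1/4$ and
$$
\mathbb E\langle v,x\rangle=s^2\sum_{j,i}\mathbb E(1-|u_{j-1,i}|)\ge m/8. \tag{10}
$$

Let $w$ attain $f(x)$, and put $y_{l,i}=\rho(\min\{w^+_{l,i},2\}-1)\in[-\rho,\rho]$. Each $w^\pm_{l,i}$ differs from $1\pm y_{l,i}/\rho$ by at most $|w^+_{l,i}+w^-_{l,i}-2|$. Hence the residuals $r_0=x-y_0$ and $r_l=H_ly_{l-1}-y_l$ satisfy
$$
\sum_l\|r_l\|_1\le C\rho f(x),\qquad \|r_l\|_\infty\le3\rho .
$$
Put $v_l=H_l\cdots H_1v$ and $\Theta=10\rho\log D$. Since the $H_l$ are orthogonal,
$$
\langle v,x\rangle=\langle v_D,y_D\rangle+\sum_{l=0}^D\langle v_l,r_l\rangle\le\rho\|v_D\|_1+C\rho\Theta f(x)+3\rho\sum_{l,i}\bigl[|v_{l,i}|-\Theta\bigr]_+ . \tag{11}
$$
The first term on the right is at most $\rho qs\sqrt m\le m/16$.

Each $v_{l,i}$ is a sum of independent centered variables, with total variance $1/4$, each bounded by $s\sqrt m\le5\rho$. Thus $\mathbb Ee^{\pm v_{l,i}/(5\rho)}\le2$, and $\mathbb E[|v_{l,i}|-\Theta]_+\le20\rho/D^2$. The last term of (11) therefore has mean $o(m)$. Comparing with (10) gives
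$$
\mathbb E_\nu f\ge\frac{cm}{\rho\Theta}\ge\frac{c\,b_0}{D\log^2D}.\qquad∎
$$

## C PROOFS FOR SECTION 4

### C.1 Proof of Proposition 2

**Step 1: reduction to one matrix.** Put $K_i=B_i^\top R_i^{-1}B_i$ and $T=(K_1+K_2)^{-1}(K_1-K_2)$. The eigenvalues of $T$ lie in $(-1,1)$. The two-source closed form gives
$$
-\Psi(R)=\log\det(K_1+K_2)+\operatorname{tr}h(T),\qquad h(u)=\log\frac{1+|u|}2 .
$$
Stack $B_1,B_2$ into an isometry $B$, and complete it to an orthogonal matrix $(B,B_\perp)$. Put $Q=B_\perp^\top RB_\perp$ and $J=I\oplus(-I)$. The Schur complement formula gives
$$
\det(K_1+K_2)=\frac{\det Q}{\det R_1\det R_2}.
$$
These are $d\times d$ covariances of observed Gaussian vectors, so (2) handles the log-determinant.

Next,
$$
(B^\top R^{-1}B)^{-1}B^\top R^{-1}=B^\top-B^\top RB_\perp Q^{-1}B_\perp^\top ,
$$
as one checks by multiplying on the right by $B$ and by $RB_\perp$. Therefore
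$$
T=T_0+\sigma\Delta(1),\qquad T_0=B^\top JB,\qquad \Delta(z)=-\frac1aB^\top EB_\perp\sum_{r\ge0}z^r(I-Q/a)^r\,B_\perp^\top JB .
$$
The matrix $T_0$ is known and symmetric, with $\|T_0\|\le1$. By (4), $\|\Delta(z)\|\le a^4$ for $|z|\le z_0:=1+a^{-2}$.

**Step 2: smoothing.** Let $\ell=\lfloor c_1\log d\rfloor$, with $c_1$ chosen below. Take a real Schwartz kernel with integral one and compactly supported Fourier transform. Scale it to width $\sigma/\ell$ and convolve it with the 1-Lipschitz function $h$. The result is an entire function $g$ with
$$
|g-h|\le C\sigma/\ell\ \text{ on }\mathbb R,\qquad |g'(u)|\le Ce^{C\ell|\operatorname{Im}u|/\sigma}.
$$
Replacing $h$ by $g$ changes the trace by at most $C\sigma d/\ell$.

Integrate along the curve at distance $2a^4\sigma$ from $[-1,1]$, and put $G_u=\sigma(uI-T_0)^{-1}$. On this curve,
$$
\|G_u\|\le\frac1{2a^4},\qquad |g'(u)|\le e^{C\ell},\qquad \oint\|G_u\|_F^2\,|du|\le C\sigma d. \tag{12}
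$$
Define
$$
\phi(z)=\sigma z\operatorname{tr}\bigl(g'(T_0)\Delta(z)\bigr)+\sum_{j\ge2}\frac{z^j}{2\pi\mathrm i\,j}\oint g'(u)\operatorname{tr}\bigl[(G_u\Delta(z))^j\bigr]du .
$$
The argument principle, integration by parts and the series for $\log\det(I-G_u\Delta(1))$ give $\phi(1)=\operatorname{tr}g(T)-\operatorname{tr}g(T_0)$.

**Step 3: truncation and estimation.** For $|z|\le z_0$, the trace in the $j$-th integral has modulus at most $C2^{-j}\|G_u\|_F^2$. Hence $|\phi(z)|\le e^{C\ell}\sigma d$. For a sufficiently large constant $C_3$, the Taylor polynomial of $\phi$ of degree $\lceil C_3\ell\rceil$, evaluated at $1$, is therefore within $\sigma d/\ell$ of $\phi(1)$.

In each summand of $\phi$, the coefficient of $z^r$ expands into traces of monomials of degree at most $r$, with total coefficient mass at most $C^r$. For $j\ge2$, the factors $G_u$ are separated by factors $E$. Each monomial thus has two coefficient matrices of Frobenius norm at most $\|G_u\|_F$.

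By Lemma 1, Minkowski's inequality and (12), the truncated series has an unbiased estimator with standard deviation at most
$$
e^{C\ell}\Bigl(\sigma+d^{-1/2}\oint\|G_u\|_F^2\,|du|\Bigr)\le e^{C\ell}\sigma\sqrt d .
$$
For small $c_1$ this is at most $\sigma d^{3/4}$. Taking real parts and applying Chebyshev's inequality completes the proof. ∎

### C.2 Proof of Proposition 5

We use complex Hermitian matrices. Replacing them by their real representations doubles both the dimension and $\Phi$, because the unique real maximizer commutes with the complex structure.

**Step 1: the construction.** Let $U$ be diagonal, with entry $e^{2\pi\mathrm ij/37}$ on color $j$. Let $\eta$ be a small constant multiple of $\tau$, and put
$$
Q(x)=G^\top\bigl(\operatorname{diag}\beta(x)-\eta I\bigr)G-\frac4\eta\,(I-G^\top G).
$$
On $(\mathbb C^{b_0})^3$, with $\omega=8\eta^{-3}$, define
$$
K_1=\begin{pmatrix}0&0&0\\0&0&0\\0&0&-\omega I\end{pmatrix},\qquad
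K_2=\begin{pmatrix}-\omega I&0&0\\0&Q&Q\\0&Q&Q\end{pmatrix},\qquad
K_3=\begin{pmatrix}0&0&0\\0&-\omega I&0\\0&0&0\end{pmatrix}.
$$
Let $\mathcal C$ be the matrix of the quadratic form
$$
\|z_1-z_2\|^2+\|z_2-z_3\|^2+\|z_1-Uz_3\|^2+\eta^2\|Gz_2\|^2+\eta^3\|z\|^2 .
$$
The spectrum of $U$ is bounded away from $1$, so $cI\preceq\mathcal C\preceq CI$.

Call $Z$ *admissible* if $Z\succeq K_i$ for $i=1,2,3$. In that case the three matrices
$$
\begin{pmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix},\qquad
\begin{pmatrix}Z_{22}-Q&Z_{23}-Q\\Z_{32}-Q&Z_{33}-Q\end{pmatrix},\qquad
\begin{pmatrix}Z_{11}&Z_{13}U^*\\UZ_{31}&UZ_{33}U^*\end{pmatrix} \tag{13}
$$
are positive semidefinite. For the $j$-th of them, let $e_j\ge0$ be the sum of the traces of its diagonal blocks minus those of its off-diagonal blocks. Put $e_4=\operatorname{tr}G(Z_{22}-Q)G^\top\ge0$ and $e_5=\operatorname{tr}Z\ge0$. Define the normalized cost $\zeta(Z)$ by
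$$
\eta^3b_0\,\zeta(Z):=e_1+e_2+e_3+\eta^2e_4+\eta^3e_5=\operatorname{tr}\mathcal CZ-\eta^2\operatorname{tr}GQ(x)G^\top. \tag{14}
$$
The last term is affine in $x$.

**Step 2: small cost under $\mu$.** Let $W=W(w(x))$, which commutes with $U$. Split the space into the range of $G^\top$ and its orthogonal complement. By (8), the diagonal blocks of $W-Q$ are at least $\eta I$ and $(4/\eta)I$. Its off-diagonal block has norm at most $2$. Hence $W\succeq Q$.

Set
$$
Z^\circ=\begin{pmatrix}W&W&WU\\W&W&W\\U^*W&W&W\end{pmatrix}+\eta^3I .
$$
In each $Z^\circ-K_i$, the principal submatrix on the two blocks not involving $\omega$ is at least $\eta^3I$. The remaining diagonal block is at least $\omega I$, and the coupling between them has squared norm at most $8=\omega\eta^3$. Thus $Z^\circ$ is admissible.

For this matrix, $e_1=e_2=e_3=2\eta^3b_0$, $e_4\le\|Sw-\beta\|_1+2\eta b_0$ and $e_5\le9b_0$. Lemma 3(1) gives $\mathbb E_\mu\zeta(Z^\circ)\le18$.

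**Step 3: large cost under $\nu$.** Let $Z$ be admissible. Write the $j$-th matrix in (13) as the Gram matrix of two block columns $P_1,P_2$. Then $e_j=\|P_1-P_2\|_F^2$, and
$$
\|P_1^*P_1-P_2^*P_2\|_1\le\|P_1+P_2\|_F\,\|P_1-P_2\|_F .
$$
By (14), $e_j\le\zeta\eta^3b_0$ for $j\le3$. Each matrix in (13) has trace at most $(\zeta+8/\eta)b_0$. Its two diagonal blocks therefore differ by at most $C(\zeta+1)\eta b_0$ in trace norm.

Put $W=Z_{22}\succeq0$. Combining the three differences, and using $G(W-Q)G^\top\succeq0$, we obtain
$$
\|W-UWU^*\|_1\le C(\zeta+1)\eta b_0,\qquad
\|GWG^\top-\operatorname{diag}\beta\|_1\le e_4+\eta b_0\le(\zeta+1)\eta b_0 .
$$
The average $\overline W=\frac1{37}\sum_{j=0}^{36}U^jWU^{-j}$ has no entries between different colors, and $\|W-\overline W\|_1\le37\|W-UWU^*\|_1$.

Let $w_e\ge0$ be the mean of the four diagonal entries of $W$ on the copies of $e$. Distinct columns of $G$ meeting the same row have different colors, so the diagonal of $G\overline WG^\top$ equals $Sw$. Consequently,
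$$
f(x)\le\|G\overline WG^\top-\operatorname{diag}\beta\|_1\le C\bigl(\zeta(Z)+1\bigr)\eta b_0 .
$$
By Lemma 3(2), a sufficiently small constant ratio $\eta/\tau$ ensures that $\mathbb E_\nu\inf_Z\zeta(Z)\ge20$, where the infimum is over admissible $Z$.

**Step 4: passage to determinants.** Put $\vartheta=c\theta\eta^3$ and
$$
\Gamma_i(x)=I-\vartheta\,\mathcal C^{1/2}K_i(x)\,\mathcal C^{1/2}.
$$
These matrices are affine in $x$, and $\|\Gamma_i-I\|\le\theta$ when $c$ is small.

Every feasible $\Gamma$ has the form $I-\vartheta\,\mathcal C^{1/2}Z\mathcal C^{1/2}$ with $Z$ admissible, and satisfies $-\log\det\Gamma\ge\vartheta\operatorname{tr}\mathcal CZ$. For $Z=Z^\circ$, which has bounded norm, the corresponding $\Gamma$ is feasible and
$$
-\log\det\Gamma\le\vartheta\operatorname{tr}\mathcal CZ^\circ+C\vartheta^2b_0\le\vartheta\bigl(\operatorname{tr}\mathcal CZ^\circ+\eta^3b_0\bigr).
$$
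The affine term in (14) has the same mean under $\mu$ and $\nu$. Steps 2 and 3 therefore give
$$
\mathbb E_\mu F-\mathbb E_\nu F\ge(20-19)\,\vartheta\eta^3b_0\ge c\,\theta\tau^6b_0 .
$$
The real dimension is $b=6b_0$, so (7) yields $\mathcal R\ge c\sigma\tau^6d$. ∎
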